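\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Many Entropy Moments Characterize a Statistical Distribution?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This letter determines how accurately the first $K$ entropy moments
characterize a distribution on $N$ points, up to relabeling. For every
$K\le N-2$, the largest total variation distance between distributions
sharing these moments is of order $\min\{1,\sqrt{L/K}\}$, where
$L=\log(2+(N-K)/\sqrt K)$. It is asymptotic to $\pi\sqrt{L/(8K)}$ when
$1\ll L\ll K$. Thus exact identification takes $N-1$ moments, whereas
accuracy $\delta$ takes about $(\pi^2/8)\,\delta^{-2}\log N$. No other
family of continuous measurements improves on the logarithmic dependence
on $N$.
\end{abstract}

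\maketitle

\vspace{0.5cm}
\emph{`To see a World in a Grain of Sand.'
(W. Blake, Auguries of Innocence)}
\vspace{0.5cm}

A short list of measurements is a good summary of a distribution only if
distributions sharing that list resemble one another. The entropy of
$p=(p_1,\ldots,p_N)$, which is the mean of the surprisal $-\log p_i$, fails
this test. Costa~\cite{Costa} proposed supplementing it with the
\emph{entropy moments}
\begin{equation}
 \mathrm{ME}(p,k)=-\sum_{i:\,p_i>0}p_i(\log p_i)^k .
\end{equation}
He observed that the infinite sequence captures the distribution
(necessarily up to the order of its entries), and showed numerically that
a few terms separate two distributions of equal entropy.

The same quantities have since been studied as moments of the modular
Hamiltonian. There too the full sequence is known to determine the
spectrum~\cite{deBoer}, while finitely many terms give single-shot bounds
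and majorization monotones~\cite{Boes,Arias}. These works do not quantify
what a finite list leaves undetermined. For ordinary moments on a bounded
interval, $K$ matching moments force a Wasserstein distance $O(1/K)$, and
this is sharp~\cite{KV} (see~\cite{RW} for unbounded supports). Those
results do not settle the present question. The surprisal is unbounded,
and its law is constrained, since the mass at a point $t$ must be an
integer multiple of $e^{-t}$. Both features affect the answer.

In this article we find the worst-case ambiguity for all $N$ and $K$, up to
absolute constants, together with its sharp asymptotic constant. Entries
are sorted in decreasing order, so that $d(p,q)=\frac12\sum_i|p_i-q_i|$ is
the total variation distance minimized over relabelings. Let $\Delta(N,K)$
be the supremum of $d(p,q)$ over pairs on $N$ points with
$\mathrm{ME}(p,k)=\mathrm{ME}(q,k)$ for $k=1,\ldots,K$. Zero entries are
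allowed, so $\Delta$ is nondecreasing in $N$ and nonincreasing in $K$.

\medskip\noindent\textbf{Theorem.} \emph{If $K\ge N-1$, then
$\Delta(N,K)=0$. If $1\le K\le N-2$ and
\begin{equation}
 L=\log\Big(2+\frac{N-K}{\sqrt K}\Big),
\end{equation}
then, with absolute constants $c,C>0$,
\begin{equation}\label{eq:order}
 c\min\{1,\sqrt{L/K}\}\le\Delta(N,K)\le C\min\{1,\sqrt{L/K}\}.
\end{equation}
Moreover, whenever $L\to\infty$ and $K/L\to\infty$,}
\begin{equation}\label{eq:sharp}
 \Delta(N,K)=(1+o(1))\,\pi\sqrt{\frac{L}{8K}} .
\end{equation}

The first assertion parallels the familiar one for power
sums~\cite{Horodecki} and follows from a classical sign-change argument
(e.g.~\cite{Steinig,KN}). The contribution of this letter is
Equations~\ref{eq:order} and~\ref{eq:sharp}, for which we know of no
precedent. We first translate the problem into one about integer-valued
step functions, then construct extremal pairs, and finally show that no
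pair lies farther apart.

Throughout, $c,C$ are positive absolute constants, and $c_\eps,C_\eps$
depend only on a parameter $0<\eps<1/10$. We write $\Pi_K$ for the real
polynomials of degree at most $K$,
$\hat g(\lambda)=\int g(x)e^{-i\lambda x}dx$, and
\[
 \|P\|=\int_0^\infty|P(t)|e^{-t}dt,\qquad \Lambda=2\sqrt{2K+1}.
\]

Two distributions are conveniently compared through the counting function
\[
 D(t)=\#\{i:p_i\ge e^{-t}\}-\#\{i:q_i\ge e^{-t}\}.
\]
Put $G=De^{-t}$ and $\mu=e^{-t}dD$. Then $\mu$ is the difference of the two
laws of the surprisal, so $\int|d\mu|\le2$ and $\int e^t|d\mu|\le2N$. At
most $e^t$ entries of a distribution reach $e^{-t}$, so $|G|\le1$. Both
sets counted by $D$ are initial segments of indices, which gives
$\int|G|\,dt=2d(p,q)$. Integration by parts gives
\begin{equation}\label{eq:parts}
 \int F\,d\mu=\int G\,(F-F')\,dt
\end{equation}
for smooth $F$ with $F,F'$ of polynomial growth. Since $F\mapsto F-F'$ is a
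bijection of $\Pi_K$, the first $K$ entropy moments agree exactly when
\begin{equation}\label{eq:orth}
 \int D(t)P(t)e^{-t}dt=0\qquad(P\in\Pi_K).
\end{equation}

Let $V(D)=\int|dD|+|D(\infty)|$, which is at most $2N$. Suppose that
$p\ne q$ and Equation~\ref{eq:orth} holds. Then $D$ changes sign at least
$K+1$ times, for otherwise some nonzero $P\in\Pi_K$ would satisfy $DP\ge0$.
Hence $V(\sgn D)\ge2(K+2)$. Write $D=\sgn D+E$. Both summands are
nondecreasing functions of $D$, so their variations add up to that of $D$,
and
\begin{equation}\label{eq:excess}
 |dE|\le|dD|,\qquad 2|E|\le V(E)\le2(N-K-2).
\end{equation}
In particular $N\ge K+2$, which proves the first assertion of the theorem.

The translation can be reversed. Let $D\not\equiv0$ be an integer-valued
step function with finitely many jumps, vanishing for $t<0$ and satisfying
Equation~\ref{eq:orth}. For each unit of upward jump at $t$ put an entry
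$e^{-t}$ in one list, and for each unit of downward jump put one in a
second list. Taking $P=1$ shows that both lists have the sum
$\frac12\int e^{-t}|dD|$. Normalizing them translates $D$, which preserves
Equation~\ref{eq:orth}. The longer list has $V(D)/2$ entries. Therefore
\begin{equation}\label{eq:ratio}
 \Delta(N,K)\ge\frac{\int|D|e^{-t}dt}{\int e^{-t}|dD|}
 \quad\text{if } V(D)\le2N .
\end{equation}

Both halves of the proof use the Hermite polynomials
$h_k(x)=H_k(\sqrt2x)/\sqrt{2^kk!}$, which are orthonormal for the density
$\sqrt{2/\pi}\,e^{-2x^2}$ and satisfy $h_k'=2\sqrt k\,h_{k-1}$. Indritz's
inequality~\cite{Indritz} states that $|h_k(x)|\le e^{x^2}$ for real $x$.
Taylor's formula then yields
\begin{equation}\label{eq:herm}
 |h_k(x+iy)|\le e^{x^2+2\sqrt k|y|}.
\end{equation}
For $P\in\Pi_K$ let $Q(x)=xP(x^2)$, so that
$\int_{\mathbb R}|Q|e^{-x^2}dx=\|P\|$. The $K+1$ odd Hermite coefficients
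of $Q$ are each at most $\|P\|$ in modulus, whence
\begin{equation}\label{eq:growth}
 |Q(x+iy)|\le(K+1)\|P\|\,e^{x^2+\Lambda|y|}.
\end{equation}
Mehler's formula~\cite{Szego} gives
$\sum_k\rho^kh_k(x)^2\le(1-\rho^2)^{-1/2}e^{2x^2}$ for $0<\rho<1$. Taking
$\rho=1-1/(2K+2)$, we get $\sum_{k\le2K+1}h_k(x)^2\le C\sqrt K e^{2x^2}$.
By the Cauchy--Schwarz inequality, $M=\sup_{\mathbb R}|Q|e^{-x^2}$
satisfies $M^2\le C\sqrt K\int Q^2e^{-2x^2}dx\le C\sqrt K M\|P\|$. Thus
\begin{equation}\label{eq:nik}
 |Q(x)|e^{-x^2}\le C\sqrt K\,\|P\|\qquad(x\in\mathbb R).
\end{equation}

We now turn to the construction of distant pairs. The following version of
Markov's $L$-problem~\cite{KN} corrects approximate moment identities
exactly, using few entries of small total mass.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\ell$ be a linear functional
on $\Pi_K$ with $|\ell(P)|\le\frac34\|P\|$. There is a step function
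$\sigma$, equal to $0$ for $t<0$ and to $\pm1$ for $t>0$, such that
$\int\sigma Pe^{-t}dt=-\ell(P)$ on $\Pi_K$, $V(\sigma)\le2(K+2)$ and
$\int e^{-t}|d\sigma|\le C\sqrt K$.}

\medskip
To see this, minimize the coercive function $\|t^{K+1}+P\|+\ell(P)$ over
$\Pi_K$. Let $\omega=t^{K+1}+P$ at a minimum, and take $\sigma=\sgn\omega$
for $t>0$. Differentiation gives the required identity, and $\sigma$ has at
most $K+1$ sign changes. If $\tau<\tau'$ are two consecutive ones, apply
the identity to $R=\omega/((t-\tau)(t-\tau'))$:
\[
 \|R\|-2\int_\tau^{\tau'}|R|e^{-t}dt=-\ell(R)\le\tfrac34\|R\|.
\]
The integral is therefore at least $\|R\|/8$. By Equation~\ref{eq:nik} it
is at most $C\sqrt K(\sqrt{\tau'}-\sqrt\tau)\|R\|$. Hence
$\sqrt{\tau'}-\sqrt\tau\ge c/\sqrt K$, and
$\int e^{-t}|d\sigma|\le1+2\sum_{j\ge0}e^{-c^2j^2/K}\le C\sqrt K$. This
proves the lemma.

Taking $\ell=0$ and $D=\sigma$ in Equation~\ref{eq:ratio} already gives
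\begin{equation}\label{eq:low0}
 \Delta(N,K)\ge c/\sqrt K\qquad(K\le N-2).
\end{equation}

To gain the factor $\sqrt L$, we add a wave packet that oscillates slightly
faster than polynomials of degree $K$ can follow. Assume that $L$ and $K/L$
exceed a sufficiently large threshold depending on $\eps$. Set
\begin{gather*}
 X^2=(1-2\eps)L,\quad \beta=1+1/\eps,\quad \Omega=(1+\eps)\Lambda,\\
 \phi(x)=e^{-\beta(x-X)^2},\qquad s(x)=\sgn\sin\Omega x,\\
 A(x)=Xe^{x^2}\phi(x)=Xe^{(1+\eps)X^2-(x-(1+\eps)X)^2/\eps},
\end{gather*}
and $f(t)=A(\sqrt t)s(\sqrt t)$ for $t>0$. Observe that $\max A$ and
$\int A$ are at most $C\sqrt L\,e^{(1-\eps)L}$. For $P\in\Pi_K$,
\[
 \int_0^\infty fPe^{-t}dt=2X\int_0^\infty\phi\,s\,Q\,dx .
\]
Extending the last integral to the whole line changes this expression by at
most $A(0)\|P\|\le\|P\|/8$, because $A\le A(0)=Xe^{-\beta X^2}$ for
$x\le0$. On the whole line, expand
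$s(x)=\frac4\pi\sum_{j\ \mathrm{odd}}j^{-1}\sin j\Omega x$, whose partial
sums are uniformly bounded. For $\lambda=j\Omega$, shift the contour to
$\mathrm{Im}\,x=(\lambda-\Lambda)/(2\beta)$. Equation~\ref{eq:growth} gives
\[
 X\Big|\int\phi\,Q\,e^{i\lambda x}dx\Big|
 \le(K+1)\|P\|\,e^{-\frac{(\lambda-\Lambda)^2}{4\beta}}\int A\,dx .
\]
As $\lambda-\Lambda\ge j\eps\Lambda$, the total contribution of all $j$ is
at most $CKe^{2L-c_\eps K}\|P\|\le\|P\|/8$. Hence
$|\int fPe^{-t}dt|\le\|P\|/4$.

Let $[A]$ be the integer nearest to $A$, and put
$D_0(t)=[A(\sqrt t)]s(\sqrt t)$ for $t>0$ and $D_0=0$ otherwise. This
function has finitely many jumps, and $|D_0-f|\le1/2$. Lemma~1 therefore
applies to $\ell(P)=\int D_0Pe^{-t}dt$, and the integer-valued function
$D=D_0+\sigma$ satisfies Equation~\ref{eq:orth} exactly.

It remains to evaluate Equation~\ref{eq:ratio}. The wave $s$ jumps at
$x_j=j\pi/\Omega$, and every nonnegative unimodal function $U$ satisfies
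$\sum_jU(x_j)\le(\Omega/\pi)\int U+\max U$. Since $[A]\le2A$,
\begin{align*}
 \tfrac12V(D)&\le K+2+C\sqrt{KL}\,e^{(1-\eps)L}\\
 &\le K+\sqrt K(e^L-2)=N .
\end{align*}
For the numerator, $|D|\ge|f|-3/2$ gives
\[
 \int|D|e^{-t}dt\ge2X\int_0^\infty x\phi\,dx-\tfrac32
 \ge2X^2\sqrt{\pi/\beta}-\tfrac32 .
\]
In the denominator, the jumps of $s$ contribute at most
$\sum_j(2X\phi(x_j)+e^{-x_j^2})$, and those of $\sigma$ at most $C\sqrt K$.
Integrating by parts on the two intervals where $A$ is monotone, the jumps
of $[A]$ contribute at most $C+\int e^{-x^2}|A'|\,dx\le CX^2$. Consequently
\[
 \int e^{-t}|dD|\le\frac{2X\Omega}{\pi}\sqrt{\pi/\beta}+C(X^2+\sqrt K).
\]
The ratio is at least $(1-C\eps)\pi X/\Omega$. So, when $L$ and $K/L$
exceed a threshold depending on $\eps$,
\begin{equation}\label{eq:low}
 \Delta(N,K)\ge(1-C\eps)\,\pi\sqrt L/\Lambda .
\end{equation}

We next consider the opposite inequality. Let $p\ne q$ share their first
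$K$ entropy moments, and let $H$ be their common entropy. We will show
that, when $K/L$ exceeds a threshold depending on $\eps$,
\begin{equation}\label{eq:up}
 d(p,q)\le(1+C\eps)\frac{\pi\sqrt{\min\{L,H\}}}{\Lambda}
 +\frac{C_\eps}{\sqrt K}.
\end{equation}
The constant $\pi$ comes from an approximate form of the Bohr--Favard
inequality. Here $\Var$ denotes total variation on the line.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $g=g_1+g_2$ with
$g_1,g_2\in L^1(\mathbb R)$, and suppose $|\hat g|\le\theta$ on
$[-\Omega,\Omega]$ for some $\Omega>0$. For every bounded interval $J$,}
\[
 \int_J|g|\le\frac{\pi}{2\Omega}\Var g_1+C\|g_2\|_1+C\theta\Omega|J| .
\]

Indeed, the classical best $L^1$ approximation of the sign function by
functions of exponential type (e.g.~\cite{Vaaler}) provides a kernel
$\kappa$ with $\|\kappa\|_1=\pi/(2\Omega)$ and
$\hat\kappa(\lambda)=1/(i\lambda)$ for $|\lambda|\ge\Omega$. The
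distribution $\chi=\delta_0-\kappa'$ has spectrum in $[-\Omega,\Omega]$. It
equals $\psi-\psi'*\kappa$ for any Schwartz function $\psi$ with
$\hat\psi=1$ near that interval, so it is integrable, and $\|\chi\|_1\le C$
by scaling. The lemma follows from
\[
 g=\kappa*dg_1+(g_2-\chi*g_2)+\chi*g,
\]
the last term being bounded by $C\theta\Omega$ by Fourier inversion.

Since $L\ge\log2$ and $N\le2Ke^L$, we may assume that $K$ and $K/\log N$
are as large as needed. Call a quantity \emph{negligible} if its modulus is
at most $C_\eps\exp(-c_\eps K^{1/6})$, uniformly over the stated range of
frequencies. Multiplication by a power of $K$ preserves this property, and
a quantity of order $Ne^{-c_\eps K}$ is negligible.

The first task is to set aside the largest probabilities, which are too few
to sustain an oscillation at the critical frequency. This is what removes
$\frac12\log K$ from $L$. Let $\eta<1/100$ be a small positive number
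depending on $\eps$, to be fixed below, and put
$a_0=\log(\eta\sqrt K)\ge0$. The measure $\mu$ has at most $6\eta\sqrt K$
atoms $t_j\le a_0+1$. The mean of $\sum_{t_j<a}(a-t_j)^{-3/4}$ over
$a\in(a_0,a_0+1)$ is therefore at most $24\eta\sqrt K$. Fix such an $a$,
not an atom, at which the sum does not exceed its mean. Split
$\mu=\mu_-+\mu_+$ into its parts below and above $a$, and write
\[
 \mu_-=\sum_jc_j\,\delta_{a-y_j^2},\qquad y_j>0,\quad\sum_j|c_j|\le2 .
\]
Then $\sum_jy_j^{-3/2}\le24\eta\sqrt K$. Using $1/y\le1+y^{-3/2}$, we obtain
\begin{gather}
 K^{-1/3}\le y_j\le\sqrt{\log K},\nonumber\\
 S:=\sum_j(1+1/y_j)\le36\eta\sqrt K .\label{eq:sparse}
\end{gather}

Put $x=\sqrt{t-a}$, which equals $iy_j$ at the atoms of $\mu_-$, and let
$\Lambda_1=(1-\eps)\Lambda$ and $\Lambda_2=(1-2\eps)\Lambda$. The generating
function of the Hermite polynomials~\cite{Szego} gives, for complex $x$,
\[
 \cos\lambda x=\sum_{k\ \mathrm{even}}i^k\sqrt{b_k}\,h_k(x),\qquad
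 b_k=\frac{e^{-\nu}\nu^k}{k!},
\]
where $\nu=\lambda^2/4$. The terms with $k\le2K$ are polynomials of degree
at most $K$ in $t$, so $\mu$ annihilates them. If $|\lambda|\le\Lambda_1$
and $k\ge2K+2$, then $\nu\le(1-\eps)^2k$ and
$b_k\le e^{-\nu}(e\nu/k)^k\le e^{-c_\eps k}$. Also, Equation~\ref{eq:herm}
gives $\int|h_k(x)||d\mu|\le2N+2e^{2\sqrt{k\log K}}$. Summing over $k$, we
find that
\begin{equation}\label{eq:gap}
 \int\cos\lambda x\,d\mu\ \text{ is negligible for }|\lambda|\le\Lambda_1 .
\end{equation}

To separate $\mu_-$ from $\mu_+$ in this statement, we use a Blaschke
product, as in the theory of M\"untz spaces (e.g.~\cite{BE}). Let
$Y(\lambda)=\sum_jc_je^{\lambda y_j}$. For $\lambda\le0$ we have
$|Y(\lambda)|\le2\exp(\lambda K^{-1/3})$. For $0\le\lambda\le\Lambda_1$,
Equation~\ref{eq:gap} shows that
$Y(\lambda)+Y(-\lambda)=2\int\cos\lambda x\,d\mu_-$ has modulus at most
$5$, since $x$ is real on the support of $\mu_+$. So $|Y|\le7$ on that
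interval. The rational function
\[
 \Phi(z)=\sum_j\frac{c_je^{\Lambda_1y_j}}{y_j-z}
\]
equals $\int_0^\infty Y(\Lambda_1-r)e^{rz}dr$ on the imaginary axis, and is
thus bounded there by $7\Lambda_1+2K^{1/3}\le C\Lambda$. Its product with
$\prod_j(y_j-z)/(y_j+z)$ has no poles in the right half-plane and vanishes
at infinity. The maximum principle gives, for $z=u+iv$ with $u\ge0$,
\begin{equation}\label{eq:blaschke}
 |\Phi(z)|\le C\Lambda\prod_j\Big(1+\frac{4uy_j}{|y_j-z|^2}\Big)^{1/2}.
\end{equation}

Let $\Gamma$ be the boundary of the region
\[
 \tfrac12K^{-1/3}\le u\le2\sqrt{\log K},\qquad|v|\le\min\{u,1\},
\]
which encloses all the $y_j$, and let $z\in\Gamma$. If $y_j\ge2u$, the
$j$th bracket in Equation~\ref{eq:blaschke} is at most $1+16u/y_j$. If
$y_j<2u$, then $z$ is not on the left side of $\Gamma$, so
$|y_j-z|\ge\min\{u,1\}$ and the bracket is at most $1+8\max\{1,u^2\}$. In
both cases its logarithm is at most $Cu(1+1/y_j)$. By
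Equation~\ref{eq:sparse}, we can now fix $\eta$ so small that
\[
 |\Phi(z)|\le C\Lambda e^{CSu}\le C\Lambda e^{\eps\Lambda u/2}
 \qquad(z\in\Gamma).
\]
For every entire $F$, the residue theorem gives
\[
 \sum_jc_jF(y_j)=-\frac1{2\pi i}\oint_\Gamma F(z)e^{-\Lambda_1z}\Phi(z)\,dz .
\]
If $|F(z)|\le e^{\Lambda_2u}$ on $\Gamma$, the integrand is at most
$C\Lambda\exp(-\eps\Lambda K^{-1/3}/4)$, and the sum is negligible. The
choices $F(z)=e^{i\tau z^2}$ and $F(z)=\cosh\lambda z$, the latter combined
with Equation~\ref{eq:gap}, show that
\begin{align}
 \hat\mu_-(\tau)\ &\text{ is negligible for }|\tau|\le\Lambda/4,
 \label{eq:gapm}\\
 \int\cos\lambda x\,d\mu_+\ &\text{ is negligible for }|\lambda|\le\Lambda_2 .
 \label{eq:gapp}
\end{align}

The contribution of the large probabilities is now immediate. The function
$G_-(t)=D(\min\{t,a\})e^{-t}$ satisfies $G_-'+G_-=\mu_-$. Hence
$\|G_-\|_1\le2$, $\Var G_-\le4$ and $\hat G_-=\hat\mu_-/(1+i\tau)$. Apply
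Lemma~2 with $g_1=G_-$, $g_2=0$, $\Omega=\Lambda/4$ and $J=[0,K]$, using
Equation~\ref{eq:gapm}. The integral beyond $K$ is at most $Ne^{-K}$, so
\begin{equation}\label{eq:heavy}
 \|G_-\|_1\le26/\Lambda .
\end{equation}
In particular $|D(a)|\le26e^a/\Lambda<1$. Being an integer, $D(a)$ is zero.
Equation~\ref{eq:parts} therefore holds for $\mu_+$, with the integral on
the right restricted to $t>a$.

It remains to estimate $I=\int_a^\infty|G|\,dt$. This is the $L^1$ norm of
the even function $g(x)=|x|G(a+x^2)$. Define
\[
 W(\lambda)=\int_a^\infty G(t)\frac{\sin\lambda x}{x}\,dt,
\]
so that $W(0)=0$ and $W'=\hat g$. Equation~\ref{eq:parts} with
$F=\cos\lambda x$ reads
\[
 W'(\lambda)+\tfrac12\lambda W(\lambda)=\int\cos\lambda x\,d\mu_+
 =:\theta(\lambda).
\]
Thus $W(\lambda)=\int_0^\lambda e^{(r^2-\lambda^2)/4}\theta(r)\,dr$. By
Equation~\ref{eq:gapp}, $W$ is negligible on $[-\Lambda_2,\Lambda_2]$, and
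hence so is $\hat g$.

Split $g$ according to $D=E+\sgn D$, with $t=a+x^2$:
\[
 g_1=|x|e^{-t}E(t),\qquad g_2=|x|e^{-t}\sgn D(t).
\]
Then $\|g_2\|_1\le e^{-a}\le1/(\eta\sqrt K)$, and the product rule gives
\begin{align*}
 \tfrac12\Var g_1\le{}&\int_a^\infty xe^{-t}|dE|
 +\int_0^\infty|E|e^{-t}dx\\
 &+\int_a^\infty x|E|e^{-t}dt .
\end{align*}
We bound these three terms by means of Equation~\ref{eq:excess} and the
inequality $(N-K)e^{-a}\le e^L/\eta$.

For the first term, $xe^{-t}\le\sqrt L\,e^{-t}+e^{-a-L}$, because
$re^{-r^2}\le1$ and $x^2\ge L+r^2$ when $r=x-\sqrt L\ge0$. The term is thus
at most $2\sqrt L+2/\eta$. It is also at most
$\int\sqrt t\,|d\mu|\le2\sqrt H$, by the Cauchy--Schwarz inequality. For
the second term, use $|E|e^{-t}\le|G|\le1$ on $x\le1$ and $dx\le dt/2$ on
$x>1$. This gives the bound $1+I/2\le2$. The third term is at most
\[
 \sqrt L\,I+\frac{e^L}{\eta}\int_L^\infty(\sqrt r-\sqrt L)e^{-r}dr
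 \le\sqrt L\,I+\frac1\eta .
\]

Now apply Lemma~2 with $\Omega=\Lambda_2$ and $J=[-\sqrt K,\sqrt K]$. The
integral of $|g|$ outside $J$ is at most $Ne^{-K}$, so
\[
 I\le\frac{\pi}{\Lambda_2}\Big(2\sqrt{\min\{L,H\}}+\sqrt L\,I\Big)
 +\frac{C_\eps}{\sqrt K}.
\]
For large $K/L$ we have $\pi\sqrt L/\Lambda_2\le\eps$, and the term in $I$
can be moved to the left. Since $2d(p,q)=I+\|G_-\|_1$,
Equation~\ref{eq:heavy} completes the proof of Equation~\ref{eq:up}.

The theorem follows by assembling these bounds. As $\Lambda\sim\sqrt{8K}$
and $\eps$ is arbitrary, Equations~\ref{eq:low} and~\ref{eq:up} give
Equation~\ref{eq:sharp}. For Equation~\ref{eq:order}, fix $\eps$ so that
the factor $1-C\eps$ in Equation~\ref{eq:low} is at least $1/2$, and let
$T$ exceed both thresholds. The upper bound follows from
Equation~\ref{eq:up} if $K\ge TL$, and from $\Delta\le1$ otherwise. The
lower bound follows from Equation~\ref{eq:low0} if $L\le T$ or if $N$ is
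bounded, and from Equation~\ref{eq:low} if $L>T$ and $K\ge TL$. In the
remaining case $N$ is large and $K<TL\le K'$, where
$K'=\lceil T\log(N+2)\rceil$. The value of $L$ for $(N,K')$ lies between
$\frac12\log N$ and $\log(N+2)$. Equation~\ref{eq:low} applies to this pair
and gives $\Delta(N,K)\ge\Delta(N,K')\ge c$.

A few special cases illustrate the result. If $\delta\to0$ with
$\log(1/\delta)=o(\log N)$, the least $K$ for which $\Delta(N,K)\le\delta$
is
\begin{equation}
 K=(1+o(1))\,\frac{\pi^2}{8}\,\frac{\log N}{\delta^2}.
\end{equation}
The ambiguity thus decays only as $K^{-1/2}$, and not at the rate
$(\log N)/K$ that one would guess by confining the surprisal to
$[0,\log N]$. If $K\sim N^\gamma$ with $0<\gamma<1$, the integrality of the
multiplicities changes the constant, and
$\Delta\sim\pi\sqrt{(1-\gamma/2)\log N/(8K)}$. At $K=N-2$ the ambiguity is
still of order $N^{-1/2}$, and one more moment removes it entirely.
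Equation~\ref{eq:up} also shows that, once $K$ is a large multiple of $L$,
distributions of small entropy are characterized more accurately than the
worst case.

It is natural to ask whether other measurements could do with fewer than
order $\log N$ numbers. They cannot. Let $\Psi$ be any continuous map from
the sorted distributions on $N$ points to $\mathbb R^K$. Put
$m=\lfloor N^{1/(K+1)}\rfloor$ and suppose $m\ge2$. For $j=0,\ldots,K+1$,
let $U_j$ be uniform on the first $m^j$ points. The topological Radon
theorem~\cite{BB} states that every continuous map from a
$(K+1)$-dimensional simplex to $\mathbb R^K$ identifies two points of
disjoint faces. Hence there are mixtures $p$ and $q$ of disjoint
subfamilies of the $U_j$ with $\Psi(p)=\Psi(q)$. Consider the union of the
blocks $\{i:m^{j-1}<i\le m^j\}$ over the indices $j$ used by $p$. It has
probability at least $1-1/m$ under $p$ and at most $1/m$ under $q$. Both
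mixtures are sorted, so
\begin{equation}
 d(p,q)\ge1-\frac{2}{\lfloor N^{1/(K+1)}\rfloor}.
\end{equation}
Any $o(\log N)$ continuous measurements therefore confuse two distributions
at distance $1-o(1)$. This applies also to the sums $\sum_ip_i^k\log p_i$
underlying the alternative moments of~\cite{Costa}.

In summary, the qualitative statement that entropy moments characterize a
distribution has been turned into a sharp law relating the number of
moments, the number of points and the accuracy. At fixed accuracy, these
moments are optimal in their dependence on $N$ among all continuous
summaries. Through the eigenvalues of a density matrix, the same law holds
for the moments of the modular Hamiltonian in dimension $N$. The moments
have been taken as exact throughout, and the effect of measurement noise
remains to be studied. Two further questions are the precise asymptotics of
$\Delta$ when $K/\log N$ or $(N-K)/\sqrt K$ stays bounded, where we have
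determined only its order, and the corresponding law for the alternative
moments.

\begin{thebibliography}{99}

\bibitem{Costa} L. da F. Costa, \emph{Entropy moments characterization of
statistical distributions}, arXiv preprint (March 2008).

\bibitem{deBoer} J. de Boer, J. J\"arvel\"a and E. Keski-Vakkuri,
\emph{Aspects of capacity of entanglement}, arXiv:1807.07357.

\bibitem{Boes} P. Boes, N. H. Y. Ng and H. Wilming, \emph{The variance of
relative surprisal as single-shot quantifier}, arXiv:2009.08391.

\bibitem{Arias} R. Arias, J. de Boer, G. Di Giulio, E. Keski-Vakkuri and
E. Tonni, \emph{Sequences of resource monotones from modular Hamiltonian
polynomials}, arXiv:2301.01053.

\bibitem{KV} W. Kong and G. Valiant, \emph{Spectrum estimation from
samples}, arXiv:1602.00061.

\bibitem{RW} P. Rigollet and J. Weed, \emph{Uncoupled isotonic regression
via minimum Wasserstein deconvolution}, arXiv:1806.10648.

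\bibitem{Horodecki} P. Horodecki, \emph{From limits of quantum nonlinear
operations to multicopy entanglement witnesses and state spectrum
estimation}, arXiv:quant-ph/0111036.

\bibitem{Steinig} J. Steinig, \emph{On some rules of Laguerre's, and
systems of equal sums of like powers}, Rend. Mat. (6) \textbf{4}, 629
(1971).

\bibitem{KN} M. G. Krein and A. A. Nudel'man, \emph{The Markov Moment
Problem and Extremal Problems} (AMS, 1977).

\bibitem{Indritz} J. Indritz, \emph{An inequality for Hermite polynomials},
Proc. Amer. Math. Soc. \textbf{12}, 981 (1961).

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.
(AMS, 1975).

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier
analysis}, Bull. Amer. Math. Soc. \textbf{12}, 183 (1985).

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial
Inequalities} (Springer, 1995).

\bibitem{BB} E. G. Bajm\'oczy and I. B\'ar\'any, \emph{On a common
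generalization of Borsuk's and Radon's theorem}, Acta Math. Acad. Sci.
Hungar. \textbf{34}, 347 (1979).

\end{thebibliography}
\end{document}
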